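# Semiprojectivity of arbitrary graph C\*-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eilers and Katsura determined which unital graph C\*-algebras are semiprojective. We solve the problem for all countable graphs: $C^*(G)$ is semiprojective if and only if its $K_1$-group and the Murray–von Neumann monoid of its unitization are finitely generated. We give equivalent criteria in terms of subquotients and in terms of the graph. We also characterize weak semiprojectivity, and prove that every graph C\*-algebra has the homotopy lifting property.

## 1. Introduction

All graphs are countable. We use the convention $s_e^*s_e=p_{r(e)}$, with $p_v=\sum_{s(e)=v}s_es_e^*$ when $v$ is *regular*, that is, emits a finite nonzero number of edges. Our arrows are thus opposite to those of [EK].

A separable C\*-algebra $A$ is *semiprojective* if every homomorphism $A\to D/\overline{\bigcup J_k}$, with $J_1\subseteq J_2\subseteq\cdots$ ideals of $D$, lifts to some $D/J_k$. It is *weakly semiprojective* (with respect to a class $\mathcal C$) if every homomorphism $A\to\prod D_i/\bigoplus D_i$ (with $D_i\in\mathcal C$) lifts to $\prod D_i$.

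### Previously known results

* Building on Blackadar [B1, B2], Szymański [Sz] proved that simple unital graph algebras are semiprojective. Spielberg [S1] proved this for purely infinite simple graph algebras with finitely generated K-theory. Enders [En] extended it to all UCT Kirchberg algebras with finitely generated K-theory. Lin [L] and Spielberg [S2] characterized the weakly semiprojective UCT Kirchberg algebras.
* Eilers and Katsura [EK] settled the unital case. They showed, among other equivalences, that a unital graph algebra is semiprojective iff it is weakly semiprojective, iff no gauge-invariant subquotient is Morita equivalent to the unitization of $\mathbb K$ or of $C(\mathbb T)\otimes\mathbb K$. They also treated gauge-invariant ideals of unital graph algebras, and left the general case open.
* Arklint, Gabe and Ruiz [AGR] showed that the unitization of a graph algebra $A$ is a graph algebra exactly when $A$ is stably isomorphic to a unital graph algebra. So [EK] applies by unitization to these algebras and to no others.

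To my knowledge, no criterion for general non-simple graph algebras was known, for either property.

### New results

Let $\mathcal G$ be the class of separable C\*-algebras that have an approximate unit of projections and are stably isomorphic to a graph algebra. It contains all graph algebras and, by [KMST], all Exel–Laca and ultragraph algebras. Write $A^+$ for $A$ with a new unit adjoined, and $V(A)$ for the Murray–von Neumann monoid.

An ideal $I$ is a *p-ideal* if $I\otimes\mathbb K$ is generated by projections. This notion is Morita invariant, and in a graph algebra the p-ideals are the gauge-invariant ideals. An algebra has *finite type* if it has finitely many p-ideals and each has finitely generated K-theory. A subquotient $J/I$ by p-ideals is *forbidden* if it is Morita equivalent to $\mathbb K^+$, to $(C(\mathbb T)\otimes\mathbb K)^+$, or to a non-elementary simple AF algebra.

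**Theorem A.** *For $A\in\mathcal G$ the following are equivalent.*

1. *$A$ is semiprojective.*
2. *The monoid $V(A^+)$ and the group $K_1(A)$ are finitely generated.*
3. *$\mathrm{id}_A$ is homotopic to a homomorphism that factors through a semiprojective C\*-algebra.*
4. *$A$ has finite type and is weakly semiprojective.*
5. *$A$ has finite type and $A^+$ has no forbidden subquotient.*

For a set $X$ of vertices, its *closure* $\overline X$ is the smallest hereditary saturated set containing it. Let $\Delta$ be the set of vertices that are the base of at least two first-return paths. For a sequence of vertices $w=(w_n)$ put
$$\Gamma(w)=\overline{\{d\in\Delta: d\text{ is reachable from }w_n\text{ for infinitely many }n\}}.$$
A *ray* is an infinite path $e_1e_2\cdots$ whose vertices $s(e_n)$ are distinct.

**Theorem B.** *For any countable graph $G$, the algebra $C^*(G)$ is semiprojective if and only if it has finite type and the following hold.*

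* **(a)** *If $G^0$ is infinite and $w=(w_n)$ enumerates it, then $w_n\in\Gamma(w)$ for all large $n$.*
* **(b)** *If $e_1,e_2,\dots$ are the edges emitted by an infinite emitter and $w_n=r(e_n)$, then $w_n\in\Gamma(w)$ for all large $n$.*
* **(c)** *If $e_1e_2\cdots$ is a ray and $w_n=s(e_n)$, then for all large $n$ every edge $f\ne e_n$ emitted by $w_n$ ends in $\Gamma(w)$.*

Call a commutative monoid *approximately finitely generated* if every finite subset is fixed pointwise by some endomorphism whose range lies in a finitely generated submonoid.

**Theorem C.** *For $A\in\mathcal G$ the following are equivalent.*

1. *$A$ is weakly semiprojective.*
2. *$A$ is weakly semiprojective with respect to unital graph algebras.*
3. *$V(A^+)$ is approximately finitely generated.*

**Theorem D.** *Let $A\in\mathcal G$, let $\pi:D\to C$ be a surjective homomorphism, and let $\varphi_t:A\to C$, $t\in[0,1]$, be a homotopy. Every lift $\psi_0$ of $\varphi_0$ extends to a homotopy $\psi_t$ with $\pi\psi_t=\varphi_t$.*

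When $G^0$ is finite, finite type is automatic, simple AF subquotients are elementary, and (a) and (c) are vacuous. Theorem A then gives the criterion of [EK] quoted above. Section 7 has further consequences, and examples beyond the reach of the earlier results.

The conclusion of Theorem D is known for semiprojective algebras [B3], and in an asymptotic form for their inductive limits [CS]. Our description of homomorphisms in Section 3 is a matrix version of the description of correspondences by Bentmann and Meyer [BM], who also prove Lemma 4.1. The plan of finding a liftable endomorphism and deforming it to the identity is modelled on [En]. We use neither classification theory nor the results of [EK].

## 2. Preliminaries

In a commutative monoid, $x\le y$ means that $x+z=y$ for some $z$. A projection $p$ lies in the ideal generated by a projection $q$ iff $[p]\le k[q]$ for some $k$. We use two classical facts about a finitely generated commutative monoid. It is finitely presented (Rédei [R]). Every sequence $(x_i)$ in it has $x_i\le x_j$ for some $i<j$ (Dickson's lemma).

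Let $E$ be row-finite, with sinks allowed, and let $E_X$ be the subgraph induced on $X\subseteq E^0$.

**(G1)** [BPRS, KPR] The lattice of gauge-invariant ideals is isomorphic to the lattice of hereditary saturated sets, via
$$I_H=\overline{\operatorname{span}}\{s_\mu s_\nu^*:r(\mu)=r(\nu)\in H\},\qquad C^*(E)/I_H=C^*(E_{E^0\setminus H}).$$
For hereditary $X$, the algebra $C^*(E_X)$ is canonically a full hereditary subalgebra of $I_{\overline X}$. Acyclic graphs give AF algebras, a single cycle gives $M_k(C(\mathbb T))$, and any other strongly connected graph with edges gives a purely infinite simple algebra.

**(G2)** [AMP] The monoid $V(C^*(E))$ is presented by generators $[v]=[p_v]$ and relations $[v]=\sum_{s(e)=v}[r(e)]$ for regular $v$.

**(G3)** Let $I=I_L\subseteq J=I_H$. By (G1) and (G2), $V(I)$ is the submonoid of $V(J)$ generated by $L$. It is a *face*: $x+y\in V(I)$ implies $x,y\in V(I)$. Comparing presentations, $V(J)\to V(J/I)$ is onto, and $z,z'$ have the same image iff $z+y=z'+y'$ for some $y,y'\in V(I)$. The $K_0$-groups are the Grothendieck groups of these monoids. So $K_0(J)\to K_0(J/I)$ is onto, and $K_1(I)\to K_1(J)$ is injective.

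**(G4)** Let $\lambda$ range over the paths from $v$ whose last vertex, and no earlier one, lies in $H$. The projections $s_\lambda s_\lambda^*$ are mutually orthogonal. By (G1), their finite sums form an approximate unit of $p_vI_Hp_v$.

**(G5)** [BHRS] For an arbitrary graph, the gauge-invariant ideals are generated by projections. They correspond bijectively to pairs $(H,S)$, with $H$ hereditary saturated and $S$ a set of *breaking vertices*: infinite emitters with a finite nonzero number of edges ending outside $H$. Also, $p_v$ lies in the ideal generated by $\{p_x:x\in X\}$ iff $v\in\overline X$.

Since homotopic projections are equivalent, p-ideals are gauge-invariant. With (G5), this shows that the two notions agree.

**Lemma 2.1.** *If $V(C^*(E))$ and $K_1(C^*(E))$ are finitely generated, then $C^*(E)$ has finite type.*

*Proof.* A face is generated by the generators it contains. So there are finitely many monoids $V(I)$, each finitely generated, and a p-ideal $I$ is determined by $V(I)$. Now use (G3). ∎

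**Lemma 2.2.** *Let $X$ and $Y$ be hereditary. Every infinite path starting in $\overline X$ enters $X$. In particular, a vertex of $\overline X$ lying on a cycle belongs to $X$. Moreover, $\overline X\cap Y\subseteq\overline{X\cap Y}$.*

*Proof.* We have $\overline X=\bigcup X_n$, where $X_0=X$ and $X_{n+1}$ is obtained from $X_n$ by adding the regular vertices all of whose edges end in $X_n$. Both claims follow by induction on $n$. ∎

## 3. Rooted models and homotopy lifting

### The model

Let $A\in\mathcal G$. By desingularization [DT], we may regard $A$ as a hereditary subalgebra of $C^*(F)\otimes\mathbb K$ with $F$ row-finite. Being separable, $A$ has an increasing sequence of projections as approximate unit.

Subdivide the successive differences using (G2). This gives orthogonal projections $a_1,a_2,\dots\in A$ whose partial sums form an approximate unit, such that each $a_i$ is zero or equivalent to a vertex projection $p_{w_i}$.

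Add to $F$ vertices $o=o_0,o_1,\dots$, edges $t_i:o_{i-1}\to o_i$, and an edge $g_i:o_{i-1}\to w_i$ whenever $a_i\neq0$. Let $E$ be the part of this graph reachable from $o$, and put
$$B=p_oC^*(E)p_o.$$
This is a full corner of $C^*(E)$.

We claim that $B\cong A^+$. Put $x_i=s_{t_1\cdots t_{i-1}g_i}$, or $x_i=0$ if $a_i=0$. For $a_i\ne0$, choose partial isometries $y_i$ from $p_{w_i}$ to $a_i$. By (G1), the rule
$$y_iby_j^*\mapsto x_ibx_j^*\qquad(b\in p_{w_i}C^*(F)p_{w_j})$$
embeds $A$ in $B$. The algebra $B$ is densely spanned by the $s_\mu s_\nu^*$ with $s(\mu)=s(\nu)=o$ and $r(\mu)=r(\nu)$. Those with range in $F^0$ lie in $A$. The others are
$$c_n=s_{t_1\cdots t_n}s_{t_1\cdots t_n}^*=1-(a_1+\dots+a_n).$$
All $c_n$ are nonzero, so $1\notin A$. Thus $B=A^+$.

Let $E_n$ consist of the vertices at distance at most $n$ from $o$, and the edges emitted by vertices at distance less than $n$. This graph is finite, and $C^*(E_n)\subseteq C^*(E)$ by gauge-invariant uniqueness. The algebras
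$$B_n=p_oC^*(E_n)p_o$$
are full corners of $C^*(E_n)$ and increase to a dense subalgebra of $B$. In particular, $V(B_n)$ and $K_1(B_n)$ are finitely generated.

The vertex $o_n$ is a sink of $E_n$ reached from $o$ by only one path. Hence $B_n=A_n\oplus\mathbb Cc_n=A_n^+$, where $A_n=B_n\cap A$.

**Lemma 3.1.** *$A$ has finite type iff $A^+$ does.*

*Proof.* The algebra $A$ is a p-ideal of $A^+$, and p-ideals of $A^+$ are closed under intersection by (G1). Suppose that $J,J'\not\subseteq A$ and $J\cap A=J'\cap A$. Then
$$J=J\cap(J'+A)=(J\cap J')+(J\cap A)\subseteq J',$$
so $J=J'$ by symmetry. Finally, $J/(J\cap A)=\mathbb C$, so $K_*(J)$ is finitely generated iff $K_*(J\cap A)$ is. ∎

### Systems

Let $D$ be unital. For projections $P\in M_k(D)$ and $Q\in M_l(D)$, an *isomorphism* $U:P\to Q$ is an $l\times k$ matrix over $D$ with $U^*U=P$ and $UU^*=Q$. For a family $(X_v)$ of matrices indexed by $E^0$, write $\widehat X_v=\bigoplus_{s(e)=v}X_{r(e)}$.

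A *system* $(P,U)$ over $D$ consists of:

* projections $P_v\in M_{k_v}(D)$ for $v\in E^0$, with $P_o=1\in M_1(D)$;
* isomorphisms $U_v:\widehat P_v\to P_v$ for regular $v$.

No relation between different $U_v$ is imposed, and the sizes $k_v$ may be unbounded.

Write $U_v$ as a block row $(S_e)_{s(e)=v}$. Place the $P_v$ in disjoint diagonal blocks of $D\otimes\mathbb K$, and place $S_e$ in block $(s(e),r(e))$. The result is a Cuntz–Krieger $E$-family. Restricting to the $(o,o)$ block gives a unital homomorphism
$$h_{P,U}:B\to D,\qquad s_\mu s_\nu^*\mapsto S_\mu S_\nu^*.$$
This formula has three immediate consequences.

**(S1)** If $R_v:P_v\to P'_v$ are isomorphisms with $R_o=1$, and $U'_v=R_vU_v\widehat R_v^{\,*}$, then $h_{P',U'}=h_{P,U}$.

**(S2)** If each $U_v(t)$ is continuous in $t$, then $h_{P,U(t)}$ is point-norm continuous. No uniformity in $v$ is needed.

**(S3)** Choose a shortest path $\mu_v$ from $o$ to each $v$. The *tautological system* over $B$, given by
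$$P_v=s_{\mu_v}s_{\mu_v}^*,\qquad S_e=s_{\mu_{s(e)}}s_es_{\mu_{r(e)}}^*,$$
induces $\mathrm{id}_B$. Its image under a unital homomorphism $\varphi$ induces $\varphi$. Its part indexed by $E_n$ lies in $B_n$.

From now on, $(P,U)$ denotes the tautological system.

The same constructions apply to $E_n$ and $B_n$. They give the standard fact that *$A_n$ is semiprojective*. Indeed, after unitizing, we need to lift a finite system from $D/\overline{\bigcup J_k}$. Its projections lift to some $D/J_k$. Lift the isomorphisms arbitrarily and cut down by these projections. After increasing $k$, polar decomposition turns these lifts into isomorphisms with the same images.

### Proof of Theorem D

Adjoin units to all algebras and maps. Any lift of $\varphi_t^+$ maps $A$ into $D$, so it suffices to treat unital maps defined on $B$.

Let $(Q,W)=\psi_0(P,U)$. For each $v$, choose a continuous path of isomorphisms $R_v(t):\varphi_0(P_v)\to\varphi_t(P_v)$ starting at $\varphi_0(P_v)$, with $R_o(t)=1$. For regular $v$,
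$$z_v(t)=R_v(t)^*\varphi_t(U_v)\widehat R_v(t)\varphi_0(U_v)^*$$
is a path of unitaries in $\varphi_0(P_v)C\varphi_0(P_v)$ starting at the unit. It therefore lifts to a path $Z_v(t)$ of unitaries in $Q_vDQ_v$ starting at $Q_v$.

The systems $(Q_v,Z_v(t)W_v)$ induce a homotopy $\psi_t$ starting at $\psi_0$, by (S2). We have $\pi(Z_v(t)W_v)=R_v(t)^*\varphi_t(U_v)\widehat R_v(t)$. So $\pi\psi_t=\varphi_t$ by (S1) and (S3). ∎

### Realizing monoid maps

**Lemma 3.2.** *Let $\theta$ be an endomorphism of $V(B)$ whose range lies in a finitely generated submonoid $N$, and which fixes $[P_v]$ for all $v\in E_n^0$. Then there are $m\geq n$, a lift $\sigma:V(B)\to V(B_m)$ of $\theta$, and a system $(Q,W)$ over $B_m$ such that $[Q_v]=\sigma[P_v]$ for all $v$ and $h_{Q,W}$ is the identity on $B_n$.*

*Proof.* The monoid $N$ is finitely presented and $V(B)=\varinjlim V(B_m)$. So the inclusion of $N$ lifts to a homomorphism $\tau:N\to V(B_m)$ for some $m\ge n$. Put $\sigma=\tau\theta$. After increasing $m$, we have $\sigma[P_v]=[P_v]$ in $V(B_m)$ for the finitely many $v\in E_n^0$.

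Take $Q_v=P_v$ for these vertices, and $W_v=U_v$ for the regular vertices of $E_n$. Choose the other $Q_v$ in the classes $\sigma[P_v]$. For every regular $v$ we have $[\widehat Q_v]=\sigma[\widehat P_v]=[Q_v]$, so the remaining $W_v$ can be chosen. ∎

## 4. The K-theoretic criterion

A unital algebra $C$ is *$K_1$-bijective* if $U(C)/U_0(C)\to K_1(C)$ is bijective. This property passes to unital inductive limits. The next lemma is in [BM]; we include a proof for completeness.

**Lemma 4.1.** *If $F$ is a finite graph and $q\in M_k(C^*(F))$ is a projection, then $C=qM_k(C^*(F))q$ is $K_1$-bijective.*

*Proof.* We induct on $|F^0|$. By (G2), we may take $q$ to be a direct sum of vertex projections. Let $J$ be the ideal generated by a minimal nonempty hereditary set. It is Morita equivalent to $\mathbb C$, to $C(\mathbb T)$, or to a purely infinite simple algebra. Put $I=qM_k(J)q$. The quotient $C/I$ is $K_1$-bijective by induction.

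By (G4), $I$ has an increasing approximate unit of projections $e_j$. Each nonzero $e_jIe_j$ is a matrix algebra over $\mathbb C$ or $C(\mathbb T)$, or is purely infinite and simple. Such algebras are $K_1$-bijective, and their nonzero projections are classified by $K_0$; see [C] for the last case.

If $I$ is unital or zero, then $C=I\oplus C/I$ and we are done. Otherwise $I^+\subseteq C$ is $K_1$-bijective, and nonzero projections in $I$ with the same class in $K_0(I)$ are equivalent. Moreover, $I$ is full in $M_k(J)$, so $K_1(I)\to K_1(C)$ is injective by (G3).

*Injectivity.* Let $u\in U(C)$ have trivial class. Its image lies in $U_0(C/I)$. After multiplying by an element of $U_0(C)$, we may assume $u\in1+I$. Its class in $K_1(I)$ is then zero, so $u\in U_0(I^+)$.

*Surjectivity.* Let $x\in K_1(C)$. Its image is represented by a unitary $w\in C/I$ of index zero. Lift $w$ to $b\in C$. For large $j$, the element $(1-e_j)b^*b(1-e_j)$ is invertible in its corner. So $w$ lifts to a partial isometry $y$ with $y^*y=1-e_j$.

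Replace $y$ by $y(1-e_l)$ for some $e_l>e_j$. Then $1-y^*y$ and $1-yy^*$ are nonzero projections in $I$ with the same $K_0$-class. They are equivalent, so $w$ lifts to a unitary $u$. Finally, $x-[u]$ comes from $K_1(I)$, so it is represented by a unitary in $I^+$. ∎

### Proof that (1), (2) and (3) of Theorem A are equivalent

**(1)⇒(2).** We use the telescope argument of [B1]. Let
$$D=\{f\in C([1,\infty],A): f(t)\in A_n\text{ whenever }t\le n\},$$
and let $J_k$ consist of the functions vanishing on $[k,\infty]$. Evaluation at $\infty$ identifies $D/\overline{\bigcup J_k}$ with $A$. A lift of $\mathrm{id}_A$ to $D/J_k$ is a homotopy from a map with range in $A_k$ to $\mathrm{id}_A$. Hence $V(B_k)\to V(B)$ and $K_1(B_k)\to K_1(B)$ are onto.

**(2)⇒(3).** Apply Lemma 3.2 with $\theta=\mathrm{id}$. For some $n$, we obtain a section $\sigma:V(B)\to V(B_n)$ and a system $(Q,W)$ over $B_n$ with $[Q_v]=\sigma[P_v]$. Let $k_v$ be the size of $Q_v$. For $m\ge n$ put
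$$C_{v,m}=Q_vM_{k_v}(B_m)Q_v,\qquad C_v=Q_vM_{k_v}(B)Q_v.$$

*Claim. There is one $m$ such that, for every $v$, each unitary in $C_v$ is homotopic in $U(C_v)$ to a unitary in $C_{v,m}$.*

Let $I_{v,m}\subseteq B_m$ and $I_v\subseteq B$ be the ideals generated by the entries of $Q_v$. Then $I_v=\overline{\bigcup_mI_{v,m}}$, and $I_v$ is also generated by $P_v$. By Lemma 2.1, there are only finitely many distinct $I_v$, and each $K_1(I_v)$ is finitely generated.

If $I_v=I_w$, then $[P_v]\le k[P_w]$ and $[P_w]\le k[P_v]$ for some $k$. Applying $\sigma$ gives the same inequalities for $Q_v$ and $Q_w$ already in $V(B_n)$. Thus $I_{v,m}=I_{w,m}$ for all $m\ge n$.

So only finitely many distinct sequences $(I_{v,m})_m$ occur. By continuity of $K_1$, there is one $m$ for which $K_1(I_{v,m})\to K_1(I_v)$ is onto for every $v$.

The algebras $C_{v,m}$ and $C_v$ are full corners of $M_{k_v}(I_{v,m})$ and $M_{k_v}(I_v)$. Hence $K_1(C_{v,m})\to K_1(C_v)$ is onto. Both algebras are $K_1$-bijective, by Lemma 4.1 and passage to the limit. This proves the claim.

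Now choose isomorphisms $R_v:Q_v\to P_v$ over $B$, with $R_o=1$. For regular $v$ put
$$z_v=R_v^*U_v\widehat R_vW_v^*\in U(C_v).$$
By the claim, there is a path $z_v(t)$ in $U(C_v)$ with $z_v(0)\in C_{v,m}$ and $z_v(1)=z_v$. The systems $(Q_v,z_v(t)W_v)$ give a homotopy $h_t:B\to B$. It satisfies $h_0(B)\subseteq B_m$, and $h_1=\mathrm{id}$ by (S1).

Let $\chi:B\to\mathbb C$ be the character with kernel $A$. For a projection $a\in A$, the function $\chi h_t(a)$ is continuous and $\{0,1\}$-valued, and it vanishes at $t=1$. So it vanishes identically. Since $A$ has an approximate unit of projections, $h_t(A)\subseteq A$. Thus $\mathrm{id}_A$ is homotopic to a map that factors through the semiprojective algebra $A_m$.

**(3)⇒(1).** Let $\mathrm{id}_A$ be homotopic to $\beta\alpha$, where the domain of $\beta$ is semiprojective. Given $\varphi:A\to D/\overline{\bigcup J_k}$, the map $\varphi\beta$ lifts to some $D/J_k$. Hence so does $\varphi\beta\alpha$. By Theorem D, so does $\varphi$. ∎

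## 5. Proof of Theorem C

The implication (1)⇒(2) is trivial.

**(2)⇒(3).** A unital algebra that is stably isomorphic to a unital graph algebra is itself a graph algebra [AGR]. This applies to each $B_n$.

Consider the homomorphism $A\to\prod B_n/\bigoplus B_n$ that sends $a\in\bigcup A_k$ to the class of the eventually constant sequence $a$. Lift it and extend unitally. We get homomorphisms $\psi_n:B\to B_n\subseteq B$ converging pointwise to the identity.

Close projections are equivalent. So, for large $n$, the induced endomorphism of $V(B)$ fixes any given finite set. Its range lies in the image of $V(B_n)$, which is finitely generated.

**(3)⇒(1).** For each $n$, Lemma 3.2 gives $m\geq n$ and a homomorphism $h:B\to B_m$ that is the identity on $B_n$. Since $c_m$ is central in $B_m$, the formula $\rho_n(a)=(1-c_m)h(a)$ defines a homomorphism $\rho_n:A\to A_m$. It is the identity on $A_n$.

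Let $\varphi:A\to\prod D_i/\bigoplus D_i$ be given. As $A_m$ is semiprojective, $\varphi\rho_n$ has a lift $(\lambda_{n,i})_i$.

Choose a dense sequence $(b_k)$ in $A$ with $b_k\in A_k$, and representatives $(b_{k,i})_i$ of $\varphi(b_k)$. Choose $i_1<i_2<\cdots$ such that
$$\|\lambda_{n,i}(b_k)-b_{k,i}\|<1/n\qquad(k\le n,\ i\ge i_n).$$
Put $\lambda_i=\lambda_{n,i}$ for $i_n\le i<i_{n+1}$, and $\lambda_i=0$ for $i<i_1$. Then $(\lambda_i)$ lifts $\varphi$. ∎

## 6. Finite generation of graph monoids

Let $E$ be any row-finite graph. The set $\Delta$ is the union of those strongly connected components that contain a cycle but are not a single cycle. For $d\in\Delta$ we have $2[d]\le[d]$.

Suppose that $L\subsetneq H$ are hereditary saturated sets with no other such set between them. For every $v\in H\setminus L$ we have $H=\overline{L\cup\{v\}}$. By Lemma 2.2, $v$ reaches every vertex of
$$T=\{w\in H\setminus L:w\text{ lies on a cycle}\}.$$
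If $T\neq\emptyset$, it follows that $T$ is a strongly connected component and that $L\cup T$ is hereditary with closure $H$. So the pair $(L,H)$ is of one of three kinds:

* *acyclic*: $T=\emptyset$, and $I_H/I_L$ is simple and AF;
* *cyclic*: $T$ is a single cycle, and $I_H/I_L$ is Morita equivalent to $C(\mathbb T)$;
* *purely infinite*: $\emptyset\ne T\subseteq\Delta$.

Call $H$ *irreducible* if it has a largest proper hereditary saturated subset $H^-$. In that case $\overline{\{v\}}=H$ for every $v\in H\setminus H^-$. If the lattice is finite, every other nonempty hereditary saturated set is the closure of the union of two smaller ones.

**Proposition 6.1.** *Let $E$ be row-finite, with $C^*(E)$ of finite type. The following are equivalent.*

* (i) *$V(C^*(E))$ is finitely generated.*
* (ii) *$V(C^*(E))$ is approximately finitely generated.*
* (iii) *$C^*(E)$ has no forbidden subquotient.*
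* (iv) *Whenever $H$ is irreducible and $(H^-,H)$ is acyclic, $I_H/I_{H^-}$ is elementary and $H^-=\overline{\Delta\cap H^-}$.*
* (v) *$E$ satisfies condition (c) of Theorem B.*

*Proof.* The implication (i)⇒(ii) is trivial.

**(ii)⇒(iii).** Let $I\subseteq J$ be p-ideals. As the lattice is finite, each contains a full projection. An endomorphism fixing the classes of these two projections preserves $V(I)$ and $V(J)$. By (G3), it induces an endomorphism of $V(J/I)$. The intersection of a finitely generated submonoid with the face $V(J)$ is finitely generated. So $V(J/I)$ is approximately finitely generated.

Suppose $J/I$ is forbidden. Then it is stably finite. Its stabilization contains projections $e\neq0$ and $q_1\ge q_2\ge\cdots$ such that $e$ lies in the ideal generated by each $q_i-q_{i+1}$. For the two unitizations, take $e=e_{11}$ and $q_i=1-\sum_{j\le i}e_{jj}$. For a non-elementary simple AF algebra, take any strictly decreasing sequence.

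Let $\theta$ fix $[e]$ and have range in a finitely generated submonoid. Then $\theta[q_i-q_{i+1}]\ne0$ for every $i$. By Dickson's lemma there are $i<j$ with
$$\theta[q_j]+\theta[q_i-q_j]=\theta[q_i]\le\theta[q_j].$$
This contradicts stable finiteness.

**(iii)⇒(iv).** Put $J=I_H$ and $I=I_{H^-}$. The simple AF algebra $J/I$ is elementary by (iii). The monoid $V(J/I)=\mathbb N_0$ is generated by vertices, so some $q=p_v$ has rank one in $J/I$. This $q$ is full in $J$, and $qJq=\mathbb Cq+qIq$.

Suppose $\overline{\Delta\cap H^-}\ne H^-$. Choose a maximal proper hereditary saturated subset $L$ of $H^-$ containing $\Delta\cap H^-$. The pair $(L,H^-)$ is not purely infinite. So, by (iii), $I/I_L$ is Morita equivalent to $\mathbb C$ or $C(\mathbb T)$. The same holds for its full hereditary subalgebra $Y=q(I/I_L)q$.

The algebra $Y$ is non-unital. Otherwise $q-1_Y$ would generate a nonzero p-ideal of $J/I_L$ orthogonal to $I/I_L$. Its preimage would be a proper gauge-invariant ideal of $J$ not contained in $I$, contrary to irreducibility.

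By (G4), $Y$ has an approximate unit formed by the partial sums of infinitely many nonzero orthogonal projections. Complex vector bundles over a point or a circle are trivial. So these projections can be subdivided into mutually equivalent rank-one projections, and $Y\cong\mathbb K$ or $Y\cong C(\mathbb T)\otimes\mathbb K$. But $J/I_L$ is Morita equivalent to $q(J/I_L)q=Y^+$, contradicting (iii).

**(iv)⇒(i).** We prove by induction over the finite lattice that $V(I_H)$ is finitely generated. If $H=\overline{H_1\cup H_2}$ with $H_1,H_2$ smaller, then $V(I_H)=V(I_{H_1})+V(I_{H_2})$ by (G2). So let $H$ be irreducible, and put $J=I_H$ and $I=I_{H^-}$. By induction, $V(I)$ is finitely generated.

*Cyclic case.* The monoid $V(J)$ is generated by $V(I)$ and the finite set $T$.

*Purely infinite case.* Fix $d\in T$, and let $Z$ be the semigroup $V(J)\setminus V(I)$. Every $z\in Z$ satisfies $[d]\le z\le k[d]\le[d]$ for some $k$. So $2z\le z'$ for all $z,z'\in Z$, and the equation $z+x=z'$ has a solution in $Z$. Thus $Z$ is a group.

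If $\varepsilon$ is its identity, then $x\mapsto x+\varepsilon$ is a homomorphism of $V(J)$ onto $Z$. Hence $Z$ is a quotient of $K_0(J)$. It is therefore finitely generated as a group, and so as a semigroup.

*Acyclic case.* Choose $d_1,\dots,d_k\in\Delta$ whose closure is $H^-$, allowing $k=0$. Put $u=\sum[d_j]$. Then $2u\le u$, and $y\le u$ for every $y\in V(I)$. Write $u=2u+t$ and put $\varepsilon=u+t\in V(I)$, so that $u+\varepsilon=u$.

Let $w\in H\setminus H^-$. By Lemma 2.2, $w$ reaches every $d_j$, so $[d_j]\le[w]$. As $2[d_j]\le[d_j]$, this gives $[w]+[d_j]\le[w]$. Iterating, $u\le[w]$, and therefore $[w]+\varepsilon=[w]$.

Fix a vertex $v$ of rank one in $J/I$, and let $w$ have rank $l$. By (G3), $[w]+y=l[v]+y'$ for some $y,y'\in V(I)$. Since $y\le u\le\varepsilon$, there is $y''\in V(I)$ with $y+y''=\varepsilon$. Then
$$[w]=[w]+y+y''=l[v]+y'+y''.$$
So $V(J)$ is generated by $V(I)$ and $[v]$.

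**(iv)⇒(v).** Consider a ray with vertices $w_n$. The sets $\overline{\{w_n\}}$ decrease. After deleting an initial segment, they all equal one set $H$. The ray enters no proper hereditary saturated subset of $H$. By Lemma 2.2, $H$ is therefore irreducible, and $\Gamma(w)=\overline{\Delta\cap H}$.

Suppose $(H^-,H)$ is not acyclic. By Lemma 2.2, the ray eventually stays in $T$. So $T$ is infinite, $T\subseteq\Delta$, and $\Gamma(w)=H$. Condition (c) follows.

Suppose the pair is acyclic. Then $\Gamma(w)=H^-$ by (iv). The ranks of the $p_{w_n}$ in $I_H/I_{H^-}$ are non-increasing, hence eventually constant. Every vertex of $H\setminus H^-$ has positive rank. So, for large $n$, all edges from $w_n$ other than $e_n$ end in $H^-$.

**(v)⇒(iv).** Let $H$ be irreducible with $(H^-,H)$ acyclic. If $H\setminus H^-$ contains a sink $w$, then $H=\overline{\{w\}}$. So $I_H$ is elementary, and $H^-=\emptyset$ by Lemma 2.2.

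Otherwise, since $H^-$ is saturated, $H\setminus H^-$ contains an infinite path. This path is a ray, with vertices $w_n$, say. We have $\Gamma(w)\subseteq\overline{\Delta\cap H^-}$. By (c), for some $N$ the set
$$X=\Gamma(w)\cup\{w_n:n\ge N\}$$
is hereditary, and the only paths from $w_N$ in $E_{H\setminus H^-}$ follow the ray. So $p_{w_N}$ has a one-dimensional corner in $I_H/I_{H^-}$, which is thus elementary. Since $\overline X=H$, Lemma 2.2 gives $H^-\subseteq\overline{X\cap H^-}=\Gamma(w)$. ∎

### End of the proof of Theorem A

Let $E$ be the rooted model of $A$. By Lemmas 2.1 and 3.1, each of (2), (4) and (5) implies that $A$ and $C^*(E)$ have finite type. Under that assumption, $K_1(A)$ is finitely generated. Using Theorem C, conditions (2), (4) and (5) then become conditions (i), (ii) and (iii) of Proposition 6.1. ∎

### Proof of Theorem B

By Theorem A, we may assume that $A=C^*(G)$ has finite type.

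Recall the desingularization $F$ of $G$ [DT]. At each singular vertex $v$ one adds a tail $v=v^0\to v^1\to\cdots$. If $v$ emits infinitely many edges $e_1,e_2,\dots$, each $e_j$ is replaced by an edge $v^{j-1}\to r(e_j)$. Every edge $e$ of $G$ thus corresponds to a path $\tilde e$ in $F$. The assignment $p_v\mapsto p_v$, $s_e\mapsto s_{\tilde e}$ identifies $C^*(G)$ with a full corner of $C^*(F)$.

Build the rooted model $E$ from $F$, taking as the $a_i$ the vertex projections of $G$, followed by zeros if $G^0$ is finite. By Theorem A and Proposition 6.1, $A$ is semiprojective iff every ray in $E$ satisfies (c).

Paths in $E$ between vertices of $G$ correspond to paths in $G$. So $\Delta(E)\cap G^0=\Delta(G)$, and every strongly connected component in $\Delta(E)$ meets $G^0$. By (G5), the closures of a set $X\subseteq G^0$ in $E$ and in $G$ contain the same vertices of $G$. We may therefore compute the sets $\Gamma$ in $G$.

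Up to an initial segment, a ray in $E$ is of one of four kinds.

1. It is the tail added at a sink. Then (c) is vacuous.
2. It is $t_1t_2\cdots$. Then (c) is condition (a).
3. It is the tail added at an infinite emitter. Then (c) is condition (b) for that vertex.
4. It is $\tilde e_1\tilde e_2\cdots$, where $e_1e_2\cdots$ is a ray in $G$. Every ray in $G$ arises in this way.

Consider the last kind. Put $w_n=s(e_n)$, and let $I$ be the ideal of $C^*(G)$ generated by $\Gamma(w)$. The projection $p_{w_n}-s_{e_n}s_{e_n}^*$ is a finite sum of projections equivalent to the $p_{r(f)}$, where $f$ runs over the exits of $\tilde e_n$ in $E$. So (c) in $E$ says that
$$p_{w_n}-s_{e_n}s_{e_n}^*\in I\quad\text{for all large }n.\tag{$*$}$$
This clearly implies (c) for the ray in $G$.

Conversely, assume (c) for the ray in $G$. If some $w_n$ lies in $\Gamma(w)$, then so do all later ones, and $(*)$ holds. Otherwise, for large $n$, the vertex $w_n$ emits exactly one edge ending outside $\Gamma(w)$. So it is regular or a breaking vertex for $\Gamma(w)$. Finite type and (G5) allow only finitely many breaking vertices. Hence $w_n$ is eventually regular, and $(*)$ follows from the Cuntz–Krieger relation. ∎

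## 7. Consequences and examples

The first corollary extends Spielberg's theorem [S1] to the non-simple case.

**Corollary 7.1.** *A purely infinite graph algebra $A$ is semiprojective iff it has finitely many ideals and each has finitely generated K-theory.*

*Proof.* All ideals of $A$ are gauge-invariant [HS]. A forbidden subquotient $J/I$ of $A^+$ would give a nonzero stably finite subquotient $(J\cap A)/(I\cap A)$ of $A$, whose stabilization contains a nonzero projection. This is impossible, since pure infiniteness passes to subquotients and stabilizations [KR]. Apply Theorem A(5). ∎

Eilers and Katsura showed that semiprojectivity need not pass to full corners. The next result identifies exactly which part of the property is not Morita invariant. Let $A_\infty$ be the intersection of all ideals $I$ for which $A/I$ is unital or zero. Thus $A_\infty=0$ for unital $A$, and $A_\infty=A$ for stable $A$. We regard the zero projection as properly infinite.

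**Corollary 7.2.** *An algebra $A\in\mathcal G$ is semiprojective iff $V(A)$ and $K_1(A)$ are finitely generated and $A_\infty\otimes\mathbb K$ contains a full properly infinite projection.*

*Proof.* Both conditions imply finite type, so assume it. In the rooted model, $A$ corresponds to $H_A=E^0\setminus\{o_0,o_1,\dots\}$. Let $H_\infty$ be the eventual value of $\overline{\{o_n\}}$.

A hereditary saturated set $H\not\subseteq H_A$ contains $H_\infty$ and equals $\overline{H_\infty\cup(H\cap H_A)}$. So $H_\infty$ is the only irreducible set not contained in $H_A$, and $H_\infty^-=H_\infty\cap H_A$. The pair $(H_\infty^-,H_\infty)$ is acyclic with elementary quotient.

By Lemma 2.2, $H_\infty^-$ corresponds, for large $n$, to the ideal of $A$ generated by $\{a_i:i>n\}$. This ideal is $A_\infty$, because $A/I$ is unital or zero iff $I$ contains all but finitely many $a_i$.

Apply Proposition 6.1(iv) to $E$ and to $E_{H_A}$. We find that $V(A^+)$ is finitely generated iff $V(A)$ is finitely generated and $H_\infty^-=\overline{\Delta\cap H_\infty^-}$.

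If this equality holds, a finite sum of vertex projections from $\Delta$ is full in $I_{H_\infty^-}$ and properly infinite. If it fails, $I_{H_\infty^-}$ has a nonzero stably finite quotient, given by an acyclic or cyclic pair. Its stabilization then has no full properly infinite projection. ∎

**Corollary 7.3.** *Let $A\in\mathcal G$ be semiprojective, $I$ a p-ideal, and $q\in A/I$ a projection. Then $A/I$ and $q(A/I)q$ are semiprojective.*

*Proof.* Both algebras lie in $\mathcal G$. The monoid $V((A/I)^+)$ is a quotient of $V(A^+)$, and $K_1(A/I)$ is finitely generated because $A$ has finite type. The corner is Morita equivalent to a p-ideal of $A/I$, so its monoid and $K_1$-group are finitely generated by (G3). Adjoining a unit to it only adds a summand $\mathbb N_0$ to the monoid. Apply Theorem A(2). ∎

### Examples

Let $F$ be a graph with no regular vertices. Add vertices $u_n,v_n$ for $n\ge0$, and fix a bijection $f:\mathbb N_0\to F^0\sqcup\{u_0,u_1,\dots\}$. Let $u_n$ emit four edges, to $u_n$, $u_{n+1}$, $v_n$ and $f(n)$. Let $v_n$ emit two loops and an edge to $u_{n+1}$. Call the resulting graph $G$.

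The K-groups of $C^*(G)$ are the cokernel and kernel of the map $\partial x=\sum_{s(e)=x}r(e)-x$, defined on the free abelian group on the regular vertices [BHRS]. Here
$$\partial v_n=v_n+u_{n+1},\qquad\partial(u_n-v_n)=f(n).$$
So $\partial$ is bijective and $K_*(C^*(G))=0$. In both examples below, the new vertices form one strongly connected component, and $F^0$ generates the only nontrivial ideal $I$.

**Example 7.4.** Let $F$ be a single sink $w$, and put $f(0)=w$ and $f(n)=u_{n-1}$ for $n\geq1$. Then $I\cong\mathbb K$, so $C^*(G)$ has finite type. Every set $\Gamma$ occurring in Theorem B equals $G^0$. Hence $C^*(G)$ is semiprojective.

Its simple quotient has $K_0=0$ and $K_1=\mathbb Z$. Gauge-invariant quotients of unital graph algebras satisfy $\operatorname{rank}K_1\le\operatorname{rank}K_0$. So $C^*(G)$ is neither simple nor stably isomorphic to a unital graph algebra, and none of the earlier results listed in Section 1 applies to it.

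**Example 7.5.** Let $F$ have vertices $w_0,w_1,\dots$, with infinitely many edges between each ordered pair. Put $f(2k)=w_k$ and $f(2k+1)=u_k$. Then $A=C^*(G)$ is purely infinite, has exactly one nontrivial ideal, and has zero K-theory. It is not semiprojective, because $K_0(I)=\bigoplus_{\mathbb N}\mathbb Z$.

It is, however, weakly semiprojective. As in the purely infinite case of Proposition 6.1, $V(A)\setminus V(I)$ is a quotient of $K_0(A)=0$. So it is a single element $\omega$, which absorbs all of $V(A)$. In the rooted model, $\omega\le[c_n]$ for every $n$. Thus $[c_n]$ absorbs $V(A)$ and equals $[1]$. Therefore
$$V(A^+)=\{0\}\sqcup K_0(I)\sqcup\{\omega\}\sqcup\{k[1]:k\ge1\},$$
where each piece absorbs the earlier ones. The finite-rank coordinate projections of $K_0(I)$, extended by the identity on the other pieces, show that this monoid is approximately finitely generated. Theorem C applies.

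So in Theorem A(4), finite generation of K-theory must be required of the p-ideals, and not just of $A$.
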